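\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof for Schr\"odinger-Poisson-Slater clusters]{A short proof of the existence of cluster solutions for the Schr\"odinger-Poisson-Slater problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system
\[
-\e^2\Delta u+V(x)u+\phi u=u^p,\qquad -\Delta\phi=u^2\qquad\text{in }\R^3,
\]
with $1<p<5$. Ruiz and Vaira showed that it has positive solutions with any number of bumps gathering at a degenerate local minimum of $V$. We give a short proof, which uses no interaction estimates, no projections and no derivatives of $V$.
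\end{abstract}

\maketitle

\section{Introduction and main results}

The Schr\"odinger-Poisson-Slater problem is the system
\begin{equation}\label{system}
\left\{\begin{array}{l}
-\e^2\Delta u+V(x)u+\phi(x)u=u^p,\\
-\Delta\phi=u^2,
\end{array}\right.\qquad x\in\R^3,
\end{equation}
where $1<p<5$. It comes from a local approximation of the Hartree-Fock equations \cite{Slater}, and it also describes a charged wave in its own electrostatic field \cite{BF}. We look for solutions $(u,\phi)\in H^1(\R^3)\times D^{1,2}(\R^3)$ with $u>0$ when $\e$ is small.

Without the Poisson term, \eqref{system} is the nonlinear Schr\"odinger equation, whose spike solutions have been constructed by finite-dimensional reduction since \cite{FW,ABC}. For that equation, Kang and Wei \cite{KW} showed that positive bumps can cluster at a local maximum of $V$, but not at a nondegenerate local minimum.

The Poisson term makes distant bumps repel each other. Single bumps for \eqref{system} were found in \cite{IV1}, and clusters with a constant potential in \cite{DW}. Ruiz and Vaira \cite{RV} proved that the repulsion can balance the attraction of a flat local minimum of $V$. Their proof combines a projected linear theory, estimates for the overlap of the bumps, a far-field expansion of the Poisson term and Taylor expansions of $V$. The later constructions \cite{IV2,dPR}, for related problems, follow a similar pattern. Our purpose is to prove the result of \cite{RV} without these ingredients.

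Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $V$ is measurable and $0<\inf V\le\sup V<\infty$.
\item[(H2)] There are $r_0,A>0$ and $\alpha>2$ such that $V$ is continuous on $\{|x|\le r_0\}$, $V(0)=1$, and
\[
1<V(x)\le 1+A|x|^\alpha\qquad\text{for }0<|x|\le r_0.
\]
\end{itemize}
Condition (H1) is also needed in \cite{RV}, although the arXiv version leaves it implicit (compare \cite[Section 1]{dPR}). Condition (H2) is weaker than the local assumption of \cite{RV}, which is that $0$ is a strict local minimum with $V(0)=1$, and that $V=1+|g|^\alpha$ near $0$ for some $g\in C^{2,1}$.

Let $U\in H^1(\R^3)$ be the positive radial solution of $-\Delta U+U=U^p$.

\begin{theorem}\label{main}
Let $1<p<5$, let $K\ge1$ be an integer, and let {\rm (H1)} and {\rm (H2)} hold. There are $\e_K,c>0$ such that, for $0<\e<\e_K$, problem \eqref{system} has a positive solution $u_\e$ with the following properties. For suitable points $Q_1^\e,\dots,Q_K^\e\in\R^3$, as $\e\to0$:
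\begin{enumerate}
\item $Q_i^\e\to0$, and $|Q_i^\e-Q_j^\e|\ge c\,\e^{3/(\alpha+1)}$ for $i\ne j$; in particular $\e^{-1}|Q_i^\e-Q_j^\e|\to+\infty$;
\item $u_\e(\e\,\cdot)-\sum_{i=1}^KU(\cdot-\e^{-1}Q_i^\e)\to0$ in $H^1(\R^3)$.
\end{enumerate}
\end{theorem}

Item (1) corrects the statement in the arXiv version of \cite{RV}, which reads $\e^{-1}|Q_i^\e|\to+\infty$ for every $i$. That assertion is false for $K=1$, as we show in Remark \ref{counter}. What is proved in \cite{RV} is the divergence of the mutual distances, since the configurations admitted there may have a point at the origin. If $Q_1^\e$ is the point nearest to the origin, then (1) gives $\e^{-1}|Q_i^\e|\to+\infty$ for all $i\ge2$. We make no such claim for $Q_1^\e$.

From \cite{RV} we keep the plan of minimizing a reduced energy over the positions of the bumps, and the length scale $\e^{3/(\alpha+1)}$ of the comparison configuration. The proof is shortened by three observations.
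\begin{itemize}
\item If the bumps are truncated so that their supports are disjoint, Newton's theorem gives their energy \emph{exactly}. It is a constant plus a sum of nonnegative terms, and this sum absorbs the error that $V$ causes in the reduction. So $V$ is never expanded.
\item Instead of projecting, we add to the energy a quadratic term which pins each bump. It vanishes at the critical points that we find.
\item The Hessian of the pinned energy is, up to $o(1)$, a \emph{product} of $K+1$ invertible operators, one for the potential and one for each bump.
\end{itemize}
These devices have antecedents. Removing a kernel by a finite-rank term is Schmidt's classical lemma (see \cite{VT}), and local barycenters are used to locate bumps in \cite{CPS}. The sign of the potential is used in a similar way to absorb errors in \cite{AW}. The decoupling of distant compact perturbations is familiar from the spectral theory of multiple wells \cite{KS}.

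Section \ref{prelim} recalls the variational setting and the classical facts that we use. In Section \ref{aux} we introduce the pinned energy and solve the auxiliary equation. In Section \ref{red} we minimize the reduced functional, which ends the proof.

\section{Preliminaries}\label{prelim}

We write $H=H^1(\R^3)$, with its usual scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. First and second derivatives of functionals on $H$ are identified with elements of $H$ and operators on $H$. Integrals are over $\R^3$.

The function $U$ is radially decreasing, satisfies $U+|\nabla U|\le Ce^{-|x|}$, and is a critical point of
\[
I_0(u)=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1}.
\]
It is nondegenerate (see \cite{Kwong} and \cite{AM}):
\begin{equation}\label{nondeg}
\ker I_0''(U)=\{a\cdot\nabla U:\ a\in\R^3\}.
\end{equation}

Put
\[
D(f,h)=\iint\frac{f(x)h(y)}{4\pi|x-y|}\,dx\,dy .
\]
By the Hardy-Littlewood-Sobolev and Sobolev inequalities, $D(u_1u_2,u_3u_4)$ is a bounded $4$-linear form on $H$. Newton's theorem \cite[Theorem 9.7]{LL} says that if $f,h\ge0$ are radial about $a$ and $a'$, and supported in disjoint balls with these centers, then
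\begin{equation}\label{newton}
D(f,h)=\frac{\int f\,\int h}{4\pi|a-a'|}.
\end{equation}

Let $V_\e(x)=V(\e x)$ and
\[
I_\e(u)=I_0(u)+\frac12\int(V_\e-1)u^2+\frac{\e^2}4D(u^2,u^2).
\]
This functional is $C^2$ on $H$. Its second derivative is bounded and uniformly continuous on bounded sets, uniformly for $\e\in(0,1]$. Its critical points solve
\begin{equation}\label{scaled}
-\Delta u+V_\e u+\e^2\phi_uu=u_+^p,\qquad \phi_u=\frac1{4\pi|x|}*u^2 .
\end{equation}
Testing with the negative part of $u$ gives $u\ge0$, and then $u>0$ or $u\equiv0$ by the strong maximum principle. So every nonzero critical point gives a positive solution $\big(u(x/\e),\,\e^2\phi_u(x/\e)\big)$ of \eqref{system}.

\section{The reduction. The auxiliary equation}\label{aux}

From now on $\e$ is small. Set
\[
R=|\log\e|^2,\qquad r_\e=\max\{|x|:\ |x|\le r_0,\ V(x)\le1+\e\}.
\]
By (H2), $r_\e\to0$ and $r_\e\ge(\e/A)^{1/\alpha}>\e R$. The positions of the bumps range over the compact set
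\[
\Lambda_\e=\big\{\bP=(P_1,\dots,P_K)\in\R^{3K}:\ |\e P_i|\le2r_\e,\ \ |P_i-P_j|\ge2R\ \text{ for }i\ne j\big\}.
\]
The constants $C,c>0$ do not depend on $\e$ or $\bP$, and the symbols $o(\cdot)$, $O(\cdot)$ are uniform in $\bP\in\Lambda_\e$.

Fix a radial function $\eta\in C_c^\infty(B_1(0))$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}(0)$. Define
\[
Z(x)=\eta(x/R)\,U(x),\qquad Z_i=Z(\cdot-P_i),\qquad z_\bP=\sum_{i=1}^KZ_i .
\]
The decay of $U$ gives $\|Z-U\|=O(\e^2)$. The supports of the $Z_i$ are disjoint and contained in $\{|\e x|\le3r_\e\}$. On this set
\begin{equation}\label{omega}
0\le V_\e-1\le\omega_\e:=\max_{|x|\le3r_\e}(V(x)-1),\qquad\text{and }\omega_\e\to0 .
\end{equation}
We shall prove the following statement.

\begin{proposition}\label{goal}
For $\e$ small there are $\bP\in\Lambda_\e$ and a critical point $u$ of $I_\e$ such that $\|u-z_\bP\|=o(1)$ and $|P_i-P_j|\ge c\,\e^{\frac{2-\alpha}{\alpha+1}}$ for $i\ne j$.
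\end{proposition}

Theorem \ref{main} follows on taking $u_\e(x)=u(x/\e)$ and $Q_i^\e=\e P_i$, because $u\ne0$, $r_\e\to0$ and $\|Z-U\|\to0$.

We start with the energy of $z_\bP$. Let $\mu=\int Z^2$, which tends to $\int U^2>0$, and
\begin{equation}\label{E}
E(\bP)=\frac12\int(V_\e-1)z_\bP^2+\frac{\e^2\mu^2}{8\pi}\sum_{i<j}\frac1{|P_i-P_j|}.
\end{equation}
Both terms are nonnegative and $o(1)$ on $\Lambda_\e$.

\begin{proposition}\label{approx}
There is a number $c_\e$, independent of $\bP\in\Lambda_\e$, such that
\[
I_\e(z_\bP)=c_\e+E(\bP),\qquad \|I_\e'(z_\bP)\|^2\le C\big(\e^4+\omega_\e E(\bP)\big)=o(1).
\]
\end{proposition}

\begin{proof}
Since the supports are disjoint, $I_0(z_\bP)=KI_0(Z)$ and $z_\bP^2=\sum_i Z_i^2$. So \eqref{newton} gives the identity, with $c_\e=KI_0(Z)+\frac K4\e^2D(Z^2,Z^2)$. For the same reason,
\[
I_\e'(z_\bP)[v]=\sum_{i=1}^KI_0'(Z_i)[v]+\int(V_\e-1)z_\bP v+\e^2D(z_\bP^2,z_\bP v).
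\]
We have $\|I_0'(Z_i)\|=\|I_0'(Z)-I_0'(U)\|=O(\e^2)$. Hence
\begin{equation}\label{error}
\|I_\e'(z_\bP)\|\le C\e^2+\|(V_\e-1)z_\bP\|_{L^2},
\end{equation}
and by \eqref{omega} the square of the last norm is at most $2\omega_\e E(\bP)$.
\end{proof}

We now pin the bumps. Let $\psi(x)=\kappa\,\eta(x)\,x\in\R^3$, where the constant $\kappa$ is chosen so that $\int\psi_k\,\partial_lU=\delta_{kl}$. This is possible because $\int\eta\,x_k\,\partial_lU=\frac13\delta_{kl}\int\eta\,|x|\,U'(|x|)$ and $U'<0$. For $y\in\R^3$ and $u\in H$ put
\[
b(y,u)=\int\psi(x-y)\,u(x)\,dx\in\R^3 .
\]
This is linear in $u$ and smooth in $y$, with $\partial_{y_l}b(y,u)=\int\psi(x-y)\,\partial_lu(x)\,dx$. Since $\psi$ is odd and $z_\bP=U(\cdot-P_i)$ on $B_1(P_i)$,
\begin{equation}\label{b}
b(P_i,z_\bP)=0,\qquad \partial_yb(P_i,z_\bP+w)=\Id+O(\|w\|).
\end{equation}
The pinned energy is the $C^2$ function on $\R^{3K}\times H$ given by
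\[
J(\bP,u)=I_\e(u)+\frac12\sum_{i=1}^K|b(P_i,u)|^2 .
\]
Primes denote derivatives in $u$. By \eqref{b}, $J(\bP,z_\bP)=I_\e(z_\bP)$ and $J'(\bP,z_\bP)=I_\e'(z_\bP)$. Our auxiliary equation is $J'(\bP,u)=0$, posed on the whole of $H$.

\begin{proposition}\label{invert}
There is $M>0$ such that, for $\e$ small and $\bP\in\Lambda_\e$, the operator $L=J''(\bP,z_\bP)$ is invertible and $\|L^{-1}\|\le M$.
\end{proposition}

\begin{proof}
Define operators $B$ and $T$ on $H$ by
\[
(Bv,h)=\int(V_\e-1)vh,\qquad (Tv,h)=p\int U^{p-1}vh-b(0,v)\cdot b(0,h).
\]
By (H1), $\Id+B$ is bounded and coercive, uniformly in $\e$. The operator $T$ does not depend on $\e$, and it is compact because $U$ vanishes at infinity. Suppose that $v=Tv$, that is,
\[
I_0''(U)[v,h]+b(0,v)\cdot b(0,h)=0\qquad\text{for all }h\in H.
\]
The choices $h=\partial_lU$ give $b(0,v)=0$. Then $v=a\cdot\nabla U$ by \eqref{nondeg}, and $a=b(0,v)=0$. By the Fredholm alternative, $\Id-T$ is invertible.

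Let $\tau_yv=v(\cdot-y)$ and $T_i=\tau_{P_i}T\tau_{-P_i}$. We have $z_\bP^{p-1}=\sum_i Z_i^{p-1}$, $Z^{p-1}\to U^{p-1}$ uniformly, and the Poisson term contributes $O(\e^2)$ to $L$. Thus, in operator norm,
\begin{equation}\label{sum}
L=\Id+B-\sum_{i=1}^KT_i+o(1).
\end{equation}

We claim that $\|T_iT_j\|=o(1)$ for $i\ne j$, and that $\|BT_i\|=o(1)$. It is enough to check this along any sequence $\e\to0$, $\bP\in\Lambda_\e$. Since $T$ is compact, $\|S_nT\|\to0$ for every bounded sequence of operators $S_n$ which tends to $0$ strongly. Now
\[
\|T_iT_j\|=\|(T\tau_{P_j-P_i})\,T\|,\qquad \|BT_i\|=\|(\tau_{-P_i}B\tau_{P_i})\,T\|,
\]
and both operators in parentheses tend to $0$ strongly. For the first, $|P_j-P_i|\to\infty$, so $\tau_{P_j-P_i}v\rightharpoonup0$, and $T$ is compact. For the second, $\e P_i\to0$, so by dominated convergence
\[
\|\tau_{-P_i}B\tau_{P_i}v\|\le\big\|\big(V(\e\,\cdot+\e P_i)-1\big)v\big\|_{L^2}\to0 .
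\]
This proves the claim. Together with \eqref{sum}, it gives
\[
L=(\Id+B)(\Id-T_1)\cdots(\Id-T_K)+o(1),
\]
as one sees by expanding the product. Every factor has a uniformly bounded inverse, and hence so has $L$.
\end{proof}

\begin{proposition}\label{solve}
For $\e$ small there is a continuous map $\bP\mapsto u_\bP$ from $\Lambda_\e$ to $H$, of class $C^1$ in the interior, such that
\[
J'(\bP,u_\bP)=0,\qquad \|u_\bP-z_\bP\|\le2M\|I_\e'(z_\bP)\|=o(1).
\]
\end{proposition}

\begin{proof}
The pinning term is quadratic in $u$. So the uniform continuity of $I_\e''$ gives $\rho>0$, independent of $\e$ and $\bP$, such that $\|J''(\bP,z_\bP+w)-L\|\le1/(2M)$ for $\|w\|\le\rho$. On this ball the map
\[
S(w)=w-L^{-1}J'(\bP,z_\bP+w)
\]
is $\frac12$-Lipschitz, and $\|S(0)\|\le M\|I_\e'(z_\bP)\|<\rho/2$. Hence $S$ has a unique fixed point $w$ in the ball, and $\|w\|\le2\|S(0)\|<\rho$. Put $u_\bP=z_\bP+w$. The operator $J''(\bP,u_\bP)$ is invertible by the choice of $\rho$, so the implicit function theorem and the uniqueness of $w$ give the regularity in $\bP$.
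\end{proof}

\section{The reduced functional}\label{red}

The reduced functional is $\Phi_\e(\bP)=J(\bP,u_\bP)$, for $\bP\in\Lambda_\e$.

\begin{lemma}\label{natural}
For $\e$ small, if $\bP$ is an interior critical point of $\Phi_\e$, then $I_\e'(u_\bP)=0$.
\end{lemma}

\begin{proof}
Since $J'(\bP,u_\bP)=0$, the chain rule gives
\[
0=\nabla_{P_i}\Phi_\e(\bP)=\big(\partial_yb(P_i,u_\bP)\big)^{t}\,b(P_i,u_\bP).
\]
By \eqref{b} the matrix is $\Id+o(1)$. So $b(P_i,u_\bP)=0$ for every $i$, and therefore $I_\e'(u_\bP)=J'(\bP,u_\bP)=0$.
\end{proof}

Taylor's formula and Proposition \ref{solve} give $|\Phi_\e(\bP)-I_\e(z_\bP)|\le C\|I_\e'(z_\bP)\|^2$. As $\omega_\e\to0$, Proposition \ref{approx} yields
\begin{equation}\label{twosided}
\frac12E(\bP)-C\e^4\le\Phi_\e(\bP)-c_\e\le\frac32E(\bP)+C\e^4\qquad\text{on }\Lambda_\e .
\end{equation}
This is all that we need to know about the size of $\Phi_\e$.

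\begin{proposition}\label{minimum}
Let $d=\e^{\frac{2-\alpha}{\alpha+1}}$. For $\e$ small, $\Phi_\e$ attains its minimum at an interior point $\bP$ of $\Lambda_\e$, and $|P_i-P_j|\ge cd$ for $i\ne j$.
\end{proposition}

\begin{proof}
Since $\alpha>2$, we have $R=o(d)$ and $\e d=\e^{3/(\alpha+1)}=o(r_\e)$. So the points $P_j^0=(jd,0,0)$, $j=1,\dots,K$, form a configuration $\bP^0\in\Lambda_\e$. On the support of $z_{\bP^0}$ we have $|x|\le(K+1)d$. Hence (H2) gives
\[
E(\bP^0)\le C(\e d)^\alpha+C\frac{\e^2}d\le C\e^\sigma,\qquad \sigma=\frac{3\alpha}{\alpha+1}\in(2,3).
\]
Let $\bP$ minimize $\Phi_\e$ on the compact set $\Lambda_\e$. From $\Phi_\e(\bP)\le\Phi_\e(\bP^0)$ and \eqref{twosided} we get
\begin{equation}\label{small}
E(\bP)\le C\e^\sigma .
\end{equation}
Each of the two terms in \eqref{E} obeys this bound. The second one gives
\[
|P_i-P_j|\ge c\,\e^{2-\sigma}=cd>2R\qquad(i\ne j).
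\]
If $|\e P_i|=2r_\e$ for some $i$, then $r_\e<|\e x|\le r_0$ on the support of $Z_i$. There $V_\e>1+\e$, by the definition of $r_\e$. So the first term is at least $\e\mu/2$, which contradicts \eqref{small}. Thus all the inequalities defining $\Lambda_\e$ are strict at $\bP$.
\end{proof}

By Lemma \ref{natural} and Proposition \ref{solve}, this $\bP$ and $u=u_\bP$ have the properties required in Proposition \ref{goal}. The proof of Theorem \ref{main} is complete.

\medskip

We close with two remarks which compare the result with \cite{RV}. They are not used above.

\begin{remark}
If $V=1+|g|^\alpha$ near $0$ with $g$ Lipschitz, the error in Theorem \ref{main}(2) is $O(\e^2)$, as in \cite[Proposition 3.1]{RV}. Indeed, by \eqref{small}, each ball $B_1(P_i)$ contains a point $x$ with $|g(\e x)|\le C\e^{2/\alpha}$. Hence $V_\e(x)-1\le C\e^2(1+|x-P_i|)^\alpha$ on the support of $Z_i$, and the right side of \eqref{error} is $O(\e^2)$.
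\end{remark}

\begin{remark}\label{counter}
One cannot require $\e^{-1}|Q_i^\e|\to+\infty$ for every $K$ and $i$. Take $K=1$ and $V=1+g^3$ with $g(x)=|x|^2/(1+|x|^2)$. This potential satisfies the hypotheses of \cite{RV}, and
\[
\nabla V(x)=\frac{6|x|^4x}{(1+|x|^2)^4}.
\]
Suppose that, along a sequence $\e\to0$, there are positive solutions $u$ of \eqref{scaled} and points $P$ such that $u(\cdot+P)\to U$ in $H$, $\e P\to0$ and $|P|\to\infty$. We may assume that $P/|P|\to e$ and that $u(\cdot+P)\to U$ almost everywhere. Since $-\Delta u+u\le u^p$ with $p<5$, local elliptic estimates and the comparison principle give $u(y+P)\le Ce^{-|y|/2}$, uniformly in $\e$. The potential term is the only part of $I_\e$ which is not translation invariant, so testing \eqref{scaled} with the derivatives of $u$ gives
\[
\int\frac{\nabla V(\e(y+P))}{|\e P|^5}\,u^2(y+P)\,dy=0 .
\]
The quotient is bounded by $6(1+|y|)^5$ and tends pointwise to $6e$. By dominated convergence $6e\int U^2=0$, a contradiction.
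\end{remark}

\end{document}
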